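\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[The quantum curve of $\PP$ from the Toda equation]
{The quantum curve of the complex projective line from the Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantum curve theorem for the Gromov-Witten
theory of $\PP$. The wave function and a Bessel series solve the same Toda
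equation with the same initial value.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Dunin-Barkowski, Mulase,
Norbury, Popolitov and Shadrin \cite{DMNPS} on the \emph{quantum curve} of
$\PP$. We deduce their difference equation from the Toda equation. This also
answers their question \cite[Section~8]{DMNPS} of whether the two equations
can be related.

\subsection{The spectral curve and its quantization}

The mirror of $\PP$ is the spectral curve
\begin{equation}\label{eq:curve}
x=z+\frac1z,\qquad y=\log z .
\end{equation}
Replacing $y$ by $\hbar\,d/dx$ turns $e^y+e^{-y}-x$ into a difference
operator, and the theorem says that this operator annihilates a generating
function of Gromov-Witten invariants.

The proof in \cite{DMNPS} passes through the semi-infinite wedge to a sum
over partitions, which is then treated by an induction based on a hook length
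identity of Han. Takasaki \cite{Tak} rederived the equation as a limit of the
melting crystal model. Chen and Guo \cite{CG} and Alexandrov \cite{Ale}
obtained it using free fermions, and \cite{CG} gives the wave function in
closed form as a Bessel series. Bessel functions also govern the description
of the stationary invariants by the Toda hierarchy \cite{DYZ,Yang}. For the
same operator from the side of the topological recursion, see \cite{Mar,Wel}.

\subsection{Main theorem}

Let $1$ and $\omega$ be the unit and the point class in $H^*(\PP,\bQ)$. The
connected descendant invariants are
\begin{equation}\label{eq:GW}
\la\prod_{i=1}^n\tau_{b_i}(\alpha_i)\ra_{g,n}^d
=\int_{[\Mbar_{g,n}(\PP,d)]^{vir}}\prod_{i=1}^n\psi_i^{b_i}ev_i^*(\alpha_i).
\end{equation}
The virtual dimension is $2g-2+n+2d$, and an empty moduli space contributes
zero. A bracket without $d$ is summed over all $d\ge0$. For $g\ge0$ and
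$n\ge1$ put
\begin{equation}\label{eq:Fgn}
F_{g,n}(x_1,\dots,x_n)=\la\phi(x_1)\cdots\phi(x_n)\ra_{g,n},\qquad
\phi(x)=-\frac{\tau_0(1)}2-\sum_{b\ge0}\frac{b!\,\tau_b(\omega)}{x^{b+1}} .
\end{equation}
The two unstable terms are completed to
\[
S_0(x)=x-x\log x+F_{0,1}(x),\qquad
S_1(x)=-\tfrac12\log x+\tfrac12F_{0,2}(x,x).
\]

\begin{theorem}[{\cite[Theorem 1.1]{DMNPS}}]\label{thm:main}
The wave function
\begin{equation}\label{eq:Psi}
\Psi(x)=\exp\left(\frac{S_0(x)}{\hbar}+S_1(x)
+\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}F_{g,n}(x,\dots,x)\right)
\end{equation}
satisfies
\begin{equation}\label{eq:QC}
\left[e^{\hbar\frac{d}{dx}}+e^{-\hbar\frac{d}{dx}}-x\right]\Psi(x)=0 .
\end{equation}
Moreover, this equation alone determines the functions
$F_{g,n}(x_1,\dots,x_n)$, and all the invariants \eqref{eq:GW}, through the
topological recursion. Namely, its semi-classical limit is the curve
\eqref{eq:curve}, and if $\W_{g,n}$ are the forms that the recursion attaches
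to this curve, then for $2g-2+n>0$
\begin{equation}\label{eq:recover}
F_{g,n}=\frac1{2^n}\int_{1/z_1}^{z_1}\cdots\int_{1/z_n}^{z_n}\W_{g,n},
\end{equation}
the right-hand side being expanded at $z_i=0$ in powers of $x_i^{-1}$.
\end{theorem}

\subsection{The Toda equation and the Bessel series}

Record the degree by a variable $q$. The Toda equation determines $\Psi$ from
its value $\Psi_0$ at $q=0$. The series
\[
B=\exp\left(-\frac q\hbar\,e^{\hbar\frac{d}{dx}}\right)\Psi_0
\]
satisfies the quantum curve equation term by term. Differentiating that
equation once in $q$ shows that $B$ satisfies the Toda equation as well.
Hence $\Psi=B$.

Several parts of this argument have been observed before. The idea of
restricting the Toda equation to a locus where the string equation closes it
up is due to Pandharipande \cite{Pan}, who also showed that it determines all
degrees from degree zero. The restriction needed here appears in
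\cite[Section~8]{DMNPS}. Norbury \cite[Section~3.1]{Nor} notes that, together
with $\Psi_0$, it determines the wave function. The series $B$ is the one in
\cite{CG}, and Bessel solutions of the Toda lattice are classical. What we
add is the direct check in Section~\ref{sec:key}, which turns these
observations into a proof.

Besides the string and divisor equations, the proof of \eqref{eq:QC} quotes
two published results. One is the evaluation of the degree zero invariants.
The other is the single scalar Toda equation of \cite{OP}, which takes the
place of the operator formula that \cite{DMNPS} quotes from the same paper.
We use no other equation of the hierarchy and no Lax operator. For the second
half of the theorem we quote, as \cite{DMNPS} does, the theorem of
\cite{DOSS} on the stationary invariants and the relation between descendants
and ancestors. No lemma of \cite{DMNPS} is assumed.

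\subsection{Organization of the paper}

Section~\ref{sec:toda} restricts the Toda equation to the wave function, and
Section~\ref{sec:key} solves it, proving \eqref{eq:QC}.
Section~\ref{sec:Fgn} proves the second half of the theorem.
Section~\ref{sec:partitions} is not needed for the proof. It shows that the
Toda equation can be exchanged, in a few lines, for the input used in
\cite{DMNPS}.

\section{The Toda equation for the wave function}\label{sec:toda}

In this section and the next, we give each invariant of degree $d$ in
\eqref{eq:Psi} the weight $q^d$, and we write $\Psi_0=\Psi|_{q=0}$.

A term of degree $d$ in $F_{g,n}(x,\dots,x)$ is a multiple of $x^{-j}$ with
$j=2g-2+n+2d$. Here $j\ge1$, because $\Mbar_{0,1}(\PP,0)$ and
$\Mbar_{0,2}(\PP,0)$ are empty. Each $j$ arises from finitely many $(g,n,d)$,
so
\[
\log\Psi\in\frac{x-x\log x}{\hbar}-\frac12\log x
+\frac{1}{\hbar x}\,\bQ[q,\hbar][[x^{-1}]].
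\]
Shifts of $x$ are defined by Taylor expansion at $x=\infty$. The ratios
$\Psi(x\pm\hbar)/\Psi(x)$ then lie in $\bQ[q,\hbar]((x^{-1}))$, and
\eqref{eq:QC} means that their sum is $x$ at $q=1$. In particular, we may set
$q=1$ in them and expand in $\hbar$.

\begin{lemma}\label{lem:toda}
The wave function satisfies
\begin{gather}
\frac{\Psi(x+\hbar)\,\Psi(x-\hbar)}{\Psi(x)^2}
=1+\hbar^2\,\partial_q\big(q\,\partial_q\log\Psi(x)\big),\label{eq:todaPsi}\\
\Psi_0(x-\hbar)=x\,\Psi_0(x).\label{eq:initial}
\end{gather}
\end{lemma}

\subsection{Some known results}

Consider the potential
\[
\cF(s,t)=\sum_{g,n,d\ge0}\frac{\hbar^{2g-2}q^d}{n!}
\la\Big(s\,\tau_0(1)+\sum_{b\ge0}t_b\,\tau_b(\omega)\Big)^n\ra_{g,n}^d .
\]
For dimension reasons, the coefficient of each monomial in the $t_b$ is a
polynomial in $s$, $q$ and $\hbar^{\pm1}$, and the only term with $n=0$ is
$q/\hbar^2$. The string and divisor equations are
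\begin{equation}\label{eq:stringdiv}
\partial_s\cF=\sum_{b\ge0}t_{b+1}\partial_{t_b}\cF+\frac{st_0}{\hbar^2},
\qquad
\partial_{t_0}\cF=q\,\partial_q\cF+\frac{s^2}{2\hbar^2}-\frac1{24}.
\end{equation}
The Toda equation, conjectured in \cite{EY} and proved in
\cite[Section~4]{OP} and \cite{DZ}, is
\begin{equation}\label{eq:toda}
q\exp\big(\cF(s+\hbar,t)+\cF(s-\hbar,t)-2\cF(s,t)\big)
=\hbar^2\,\partial_{t_0}^2\cF(s,t).
\end{equation}
In degree zero all evaluation maps coincide, so an invariant with two
insertions of $\omega$ vanishes. The one-point invariants of degree zero are
given by \cite{FP} (see also \cite[Section~1]{Pan}):
\begin{equation}\label{eq:FP}
1+\sum_{g\ge1}\la\tau_{2g-2}(\omega)\ra_{g,1}^0u^{2g}
=\frac{u}{e^{u/2}-e^{-u/2}} .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:toda}}

Put $t_b(x)=-\hbar\,b!\,x^{-b-1}$ and
\[
L(x,s)=\cF(s,t(x))-\frac q{\hbar^2}+\frac{x-(x-s)\log x}{\hbar}.
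\]
By definition $L(x,-\hbar/2)=\log\Psi(x)$. Since $t_b'(x)=-t_{b+1}(x)$, the
string equation gives $(\partial_x+\partial_s)\cF(s,t(x))=-s/(\hbar x)$. The
last term of $L$ contributes the opposite amount, so
$(\partial_x+\partial_s)L=0$. Therefore
\begin{equation}\label{eq:shift}
L(x,s)=\log\Psi(x-s-\hbar/2).
\end{equation}
This is the shift of variable of \cite[Section~3]{DMNPS}.

Now substitute $t=t(x)$ and $s=-\hbar/2$ in \eqref{eq:toda}. The difference
$L-\cF$ is affine in $s$, so by \eqref{eq:shift} the left-hand side is
$q\,\Psi(x+\hbar)\Psi(x-\hbar)/\Psi(x)^2$. By the divisor equation, the
right-hand side is
\[
\hbar^2(q\,\partial_q)^2\cF=q+\hbar^2(q\,\partial_q)^2\log\Psi .
\]
Dividing by $q$ gives \eqref{eq:todaPsi}.

Next let $D=\hbar\,d/dx$ and $V=(x-x\log x)/\hbar$. Then $DV=-\log x$, and
$D^{2g}V=\hbar^{2g-2}t_{2g-2}(x)$ for $g\ge1$. Setting $s=q=0$ in
\eqref{eq:shift} and using \eqref{eq:FP}, we get
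\[
\log\Psi_0(x-\hbar/2)
=V+\sum_{g\ge1}\la\tau_{2g-2}(\omega)\ra_{g,1}^0D^{2g}V
=\frac{D}{e^{D/2}-e^{-D/2}}\,V .
\]
Applying $e^{D/2}-e^{-D/2}$ gives
$\log\Psi_0(x)-\log\Psi_0(x-\hbar)=-\log x$, which is \eqref{eq:initial}.
\qed

\section{Key argument}\label{sec:key}

Define the Bessel series
\begin{equation}\label{eq:B}
B(x)=\sum_{d\ge0}\frac{(-q/\hbar)^d}{d!}\,\Psi_0(x+d\hbar)
=\Psi_0(x)\sum_{d\ge0}\frac{(-q/\hbar)^d}{d!\,(x+\hbar)\cdots(x+d\hbar)} .
\end{equation}
The second form follows from \eqref{eq:initial} and shows that the sum
converges in powers of $x^{-1}$.

\begin{proposition}\label{prop:key}
We have $\Psi=B$, and $\Psi(x-\hbar)+q\,\Psi(x+\hbar)=x\,\Psi(x)$.
\end{proposition}

At $q=1$ this is the quantum curve equation \eqref{eq:QC}.

\begin{proof}
Write $B_\pm=B(x\pm\hbar)$. The first form of \eqref{eq:B} gives
\begin{equation}\label{eq:ladder}
\hbar\,\partial_qB=-B_+,\qquad B_-=xB+\hbar q\,\partial_qB,
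\end{equation}
where the second identity is
$\Psi_0(x+d\hbar-\hbar)=(x+d\hbar)\Psi_0(x+d\hbar)$ summed over $d$.
Together they give $B_-+qB_+=xB$. It remains to prove that $\Psi=B$.

Divide the second identity of \eqref{eq:ladder} by $B$ and apply
$\hbar\,\partial_q$. The first identity and its shift
$\hbar\,\partial_qB_-=-B$ yield
\[
\hbar^2\,\partial_q\big(q\,\partial_q\log B\big)
=\hbar\,\partial_q\frac{B_-}{B}
=-1+\frac{B_+B_-}{B^2}.
\]
So $B$ solves \eqref{eq:todaPsi}, and $B|_{q=0}=\Psi_0$.

There is only one such solution. Indeed, write its logarithm as
$\log\Psi_0+\sum_{d\ge1}q^d\ell_d(x)$ and compare the coefficients of
$q^{d-1}$ in \eqref{eq:todaPsi}. On the right we find
$\delta_{d,1}+\hbar^2d^2\ell_d$, while the left involves only $\Psi_0$ and
$\ell_1,\dots,\ell_{d-1}$. Hence $\Psi=B$.
\end{proof}

\section{Recovering the functions $F_{g,n}$}\label{sec:Fgn}

Set $q=1$. Since $\log\Psi(x\pm\hbar)-\log\Psi(x)=\pm S_0'(x)+O(\hbar)$, the
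limit $\hbar\to0$ of \eqref{eq:QC} is $e^{S_0'}+e^{-S_0'}=x$. With $y=S_0'$
and $z=e^y=x^{-1}+O(x^{-3})$, this is the curve \eqref{eq:curve} near $z=0$.
Differentiating $S_0'=\log z$ gives
\begin{equation}\label{eq:S0}
S_0''(x)=\frac1{z-1/z}.
\end{equation}

As in \cite{DOSS} and \cite[Section~2]{DMNPS}, we expand $F_{g,n}$ in
ancestor invariants; see also \cite{BN}. The one series that is needed can be
read off from \eqref{eq:S0}, so we do not have to compute the $S$-matrix or
any residues. For $2g-2+n>0$, the ancestor insertion $\bar\tau_k(\alpha)$ is
defined like $\tau_k(\alpha)$, but with the $\psi$-class pulled back from
$\Mbar_{g,n}$. Put
\[
e_\pm=\frac{1\pm\omega}2,\qquad
\xi_k^\pm(z)=\left(-\frac d{dx}\right)^k\frac{z\pm1}{2(z\mp1)} .
\]

\begin{lemma}\label{lem:anc}
For $n\ge1$ and $2g-2+n>0$, the series $F_{g,n}$ is the expansion at
$z_1=\dots=z_n=0$ of the rational function
\begin{equation}\label{eq:anc}
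\sum_{k_i\ge0,\ \epsilon_i=\pm}
\la\prod_{i=1}^n\bar\tau_{k_i}(e_{\epsilon_i})\ra_{g,n}
\prod_{i=1}^n\xi_{k_i}^{\epsilon_i}(z_i).
\end{equation}
\end{lemma}

The sum is finite, since only $\sum k_i\le3g-3+n$ contributes.

\subsection{Some results from \cite{DOSS} and \cite{KM}}

The topological recursion \cite{CEO,EO} for \eqref{eq:curve} starts from
$\W_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $2g-2+n>0$ and $K=\{2,\dots,n\}$ it
defines the rational forms
\begin{multline*}
\W_{g,n}(z_1,z_K)=\sum_{a=\pm1}\Res_{z=a}
\frac{\int_{1/z}^z\W_{0,2}(\,\cdot\,,z_1)}{2\,(y(z)-y(1/z))\,dx(z)}
\Big[\W_{g-1,n+1}(z,1/z,z_K)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}
\W_{g_1,|I|+1}(z,z_I)\,\W_{g_2,|J|+1}(1/z,z_J)\Big].
\end{multline*}
Terms containing $\W_{0,1}$ are omitted, and $y$ is any branch of $\log z$
near $a$. In this normalization
$\W_{0,3}=-\frac12\sum_{a=\pm1}\prod_{i}dz_i/(z_i-a)^2$.
The Norbury-Scott conjecture \cite{NS}, proved in
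\cite[Theorem~5.2]{DOSS}, states that for $2g-2+n>0$ the expansion at
$z_1=\dots=z_n=0$ is
\begin{equation}\label{eq:NS}
\W_{g,n}=\la\prod_{i=1}^n\sum_{b\ge0}(b+1)!\,\tau_b(\omega)
\frac{dx_i}{x_i^{b+2}}\ra_{g,n}.
\end{equation}

Kontsevich and Manin \cite[Theorems 1.2 and 2.2]{KM} proved that, for
$2g-2+n>0$, a correlator is unchanged when every insertion is replaced
according to
\begin{equation}\label{eq:KM}
\tau_b(\alpha)\longmapsto\sum_{k=0}^b\bar\tau_k(U_{b-k}\,\alpha).
\end{equation}
Here $U_0$ is the identity, and for $m\ge1$
\[
U_m\alpha=\la\tau_{m-1}(\alpha)\tau_0(\omega)\ra_{0,2}\cdot1
+\la\tau_{m-1}(\alpha)\tau_0(1)\ra_{0,2}\cdot\omega .
\]

\subsection{Proof of Lemma~\ref{lem:anc}}

Since $(-d/dx)^k\,m!\,x^{-m-1}=(m+k)!\,x^{-m-k-1}$, the rule \eqref{eq:KM}
replaces $\phi(x)$ by
\[
\sum_{k\ge0}\left(-\frac d{dx}\right)^k\bar\tau_k(\xi(x)),\qquad
\xi(x)=-\frac12\cdot1-\sum_{m\ge0}\frac{m!}{x^{m+1}}\,U_m\omega .
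\]
Let $a_0=1$ and $a_d=\la\tau_{2d-2}(\omega)\ra_{0,1}^d$ for $d\ge1$. The
dimension constraint and the string and divisor equations give
$U_{2d}\,\omega=a_d\,\omega$ and $U_{2d-1}\,\omega=d\,a_d\cdot1$. Also
$S_0''=-\sum_{d\ge0}(2d)!\,a_d\,x^{-2d-1}$ by the definition of $S_0$.
Therefore
\[
\xi(x)=-\sum_{d\ge0}\frac{(2d)!\,a_d}{x^{2d+1}}
\left(\omega+\frac x2\cdot1\right)
=S_0''(x)\left(\omega+\frac x2\cdot1\right).
\]
By \eqref{eq:S0}, this equals $\xi_0^+e_++\xi_0^-e_-$, and \eqref{eq:anc}
follows. \qed

\subsection{End of the proof of Theorem~\ref{thm:main}}

We identify $F_{g,n}$ with the rational function \eqref{eq:anc}. The
right-hand side of \eqref{eq:NS} is the expansion of $d_1\cdots d_nF_{g,n}$,
so these two rational forms agree:
\[
\W_{g,n}=d_1\cdots d_nF_{g,n}.
\]
The involution $z\mapsto1/z$ fixes $x$ and changes the sign of $\xi_0^\pm$,
hence of every $\xi_k^\pm$. Thus $F_{g,n}$ is odd in each variable. The
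integral in \eqref{eq:recover}, along any paths that avoid the poles, is then
$2^nF_{g,n}$. This proves \eqref{eq:recover}.

It remains to recover all the invariants \eqref{eq:GW}, including the
descendants of $1$. The function $\xi_k^\pm$ has a pole of order exactly
$2k+1$ at $z=\pm1$, and of smaller order at $z=\mp1$. Considering the largest
$k$ in a linear relation shows that the $\xi_k^\pm$ are linearly independent.
So $F_{g,n}$ determines all the ancestor invariants in \eqref{eq:anc}.

Those of type $(0,3)$ are the primary three-point invariants, and they
determine the operators $U_m$ by induction \cite[Section~2.3]{KM}. Indeed,
for $d>0$ the divisor equation reads
\[
d\la\tau_m(\alpha)\tau_0(\beta)\ra_{0,2}^d
=\la\tau_m(\alpha)\tau_0(\beta)\tau_0(\omega)\ra_{0,3}^d
-\la\tau_{m-1}(\alpha\omega)\tau_0(\beta)\ra_{0,2}^d ,
\]
with $\tau_{-1}=0$. By \eqref{eq:KM}, the right-hand side involves only $U_m$
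and primary three-point invariants, while the left-hand side gives $U_{m+1}$.

Now \eqref{eq:KM} yields every invariant with $n\ge1$ and $2g-2+n>0$. The
remaining invariants vanish if $d=0$. If $d>0$, the divisor equation
expresses them, by induction on $\sum b_i$, through invariants with more
marked points. \qed

\section{Sums over partitions}\label{sec:partitions}

For comparison with \cite{DMNPS}, we prove $\Psi=B$ again, starting from
their input instead of the Toda equation. Let $f_{\lambda/\mu}$ be the number
of standard tableaux of shape $\lambda/\mu$ divided by $|\lambda/\mu|!$, and
let $f_\lambda=f_{\lambda/\emptyset}$. The Gromov-Witten/Hurwitz
correspondence \cite[Theorem~1]{OP} states that
\[
e^{\cF(0,t)}=\sum_\lambda\left(\frac q{\hbar^2}\right)^{|\lambda|}f_\lambda^2
\exp\left(\sum_{b\ge0}\frac{\hbar^bt_b\,p_{b+1}(\lambda)}{(b+1)!}\right),
\]
where
\[
p_k(\lambda)=(1-2^{-k})\zeta(-k)
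+\sum_{i\ge1}\left[(\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\right].
\]
Substitute $t=t(x+\hbar/2)$ and divide by the term $\lambda=\emptyset$. With
$u=x/\hbar$, equation \eqref{eq:shift} gives, as in \cite[Section~5]{DMNPS},
\[
e^{q/\hbar^2}\,\frac{\Psi}{\Psi_0}
=\sum_{d\ge0}\left(\frac q{\hbar^2}\right)^dX_d,\qquad
X_d=\sum_{\lambda\vdash d}f_\lambda^2\prod_{i\ge1}\frac{u+i-\lambda_i}{u+i}.
\]
By \eqref{eq:B}, the identity $\Psi=B$ is therefore equivalent to the
following formula, which is the Laguerre formula of \cite[Section~7]{DMNPS}.

\begin{proposition}
For $d\ge0$,
\[
X_d=\sum_{k=0}^d\frac{(-1)^k}{k!\,(d-k)!\,(u+1)\cdots(u+k)} .
\]
\end{proposition}

\begin{proof}
Both sides are rational in $u$, so we may take $u\ge d$ to be an integer. Let
$(u,\lambda)$ be $\lambda$ with a new first row of length $u$. We use the hook
length formula, and then expand the Jacobi-Trudi determinant
$f_{\nu/\mu}=\det\big[1/(\nu_i-\mu_j-i+j)!\big]$ for $\nu=(u,\lambda)$ and
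$\mu=\emptyset$ along its first row (see \cite[Chapter~I]{Mac}):
\[
f_\lambda\prod_{i\ge1}\frac{u+i-\lambda_i}{u+i}
=u!\,f_{(u,\lambda)}
=\sum_{k=0}^d\frac{(-1)^k\,u!}{(u+k)!}\,f_{\lambda/(1^k)} .
\]
By the branching rule,
$d!\,(d-k)!\sum_{\lambda\vdash d}f_\lambda f_{\lambda/(1^k)}$ is the dimension
$d!/k!$ of the representation of the symmetric group $\mathfrak S_d$ induced
from the sign representation of $\mathfrak S_k$. Multiplying the displayed
identity by $f_\lambda$ and summing over $\lambda\vdash d$ proves the claim.
\end{proof}

\end{document}
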